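# Three-dimensional hard-sphere mixtures with negative non-additivity demix in the limit of extreme size asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary mixture of hard spheres with size ratio $\gamma$ and non-additivity $\Delta=\tilde\Delta\gamma/(1+\gamma)$ is considered in three dimensions. Its osmotic pressure is obtained rigorously in a scaling limit $\gamma\to0$, with no truncation of the virial series and no assumption about freezing. For every real $\tilde\Delta$, however negative, a miscibility gap opens when the reservoir packing fraction of the small spheres passes an explicit value $\eta_*\propto[\gamma\ln(1/\gamma)]^{1/\nu}$, where $\nu$ is the least positive odd integer exceeding $-\tilde\Delta$. The gap extends from zero density to close packing of the large spheres. The limiting equation of state across the threshold is also found.

---

Hard-core systems have no energy scale, so their phase transitions are due to entropy alone. Such transitions have been seen in simulations since the discovery of hard-sphere freezing [1], but few have been proved. Phase separation has been established for the Widom–Rowlinson model [2], whose non-additivity is positive and extreme, and for a lattice mixture [3]. For additive or negatively non-additive spheres, exact information has to be sought in some limit.

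Even the additive case has been controversial. The Percus–Yevick equation gives complete miscibility [4], whereas the Rogers–Young closure gives an instability at high asymmetry [5]. Simulations show a broad fluid–solid coexistence which hides a metastable fluid–fluid one [6], and the critical points of truncated virial series are of doubtful significance [7]. Rigorous cluster expansions adapted to large size ratios exist [8], but they describe only the mixed phase.

Non-additive mixtures have been studied by perturbation theory [9] and by density functional theory [10], and the latter suggested that demixing may survive a small negative non-additivity. The sharpest result is that of Santos and López de Haro [11]. Using the second virial approximation in dimension $d\to\infty$, they found a consolute point whenever $\Delta>-\frac18(\ln\gamma)^2$, with $\Delta$ of order $d^{-2}$. Their calculation concerns the fluid branch. Its stability against freezing, and its relevance to $d=3$, were supported only by plausibility arguments. The purpose of this paper is to prove that demixing with negative non-additivity occurs in three dimensions and in true equilibrium, all crystalline states included. The limit $d\to\infty$ will be replaced by the limit $\gamma\to0$.

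That limit has a history of its own. Small spheres induce a short-ranged depletion attraction between large ones [12], followed at higher orders in their density by a barrier and a secondary minimum [13]. Sticky spheres are unstable against collapse [14], and approximate theories, mostly of free-volume type, predict that a very narrow well makes a dilute gas coexist with a nearly close-packed solid [15]. The balance between bond energy and free volume that appears below is taken from those works. Related rigorous results concern a fixed potential at low temperature [16]. What is added here is the control of *all* configurations of the mixture, to an accuracy $o(k_BT)$ per large-sphere volume, and the finding that the effect persists for every $\tilde\Delta$.

Let the diameters be $\sigma_1=1$, $\sigma_2=\gamma$ and $\sigma_{12}=\frac12(1+\gamma)(1+\Delta)$. We set $k_BT=1$ and absorb the thermal wavelengths into the fugacities $z_1,z_2$. The pressure $p(z_1,z_2)$ is defined by the thermodynamic limit, which is always taken first. Let $W$ be the work needed to insert one large sphere into the pure small-sphere fluid, and put

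$$\Pi(\mu)=p(z_1,z_2)-p(0,z_2),\qquad \mu=\ln z_1-W,\qquad \eta=\tfrac{\pi}{6}z_2\gamma^3. \tag{1}$$

For small $\eta$, this last quantity is asymptotically the reservoir packing fraction. At fixed $\eta$, the osmotic pressure $\Pi$ is convex in $\mu$, and its slope is the density of large spheres. That density is bounded, so an error $o(1)$ per large sphere in the effective energy changes $\Pi$ by $o(1)$. We write $p_0(\mu)$ for the pressure of the one-component system of unit spheres. Both $p_0$ and its slope lie between $0$ and $e^\mu$.

We now introduce the scaled quantities. Fix any real $\tilde\Delta$ and take

$$\Delta=\frac{\tilde\Delta\gamma}{1+\gamma},\qquad\text{that is,}\qquad 2\sigma_{12}=1+(1+\tilde\Delta)\gamma. \tag{2}$$

Let $\nu$ be the least positive odd integer with $\nu+\tilde\Delta>0$. Put $\xi_*=1+\tilde\Delta$ if $\nu=1$, and $\xi_*=\min(1,\nu+\tilde\Delta)$ otherwise. Define

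$$P_n(\xi)=\sum_{k=0}^{n-1}(-1)^k\binom{n-1}{k}\frac{\xi^{2n+k}}{(2n+k)!},\qquad A=\frac{(12\eta)^\nu}{4\gamma}, \tag{3}$$

$$J=AP_\nu(\xi_*),\qquad \epsilon=\frac{\gamma}{AP_\nu'(\xi_*)},\qquad \sigma=1+(\nu+\tilde\Delta-\xi_*)\gamma. \tag{4}$$

The quantities in Eq. (4) will be the depth, thermal width and position of an effective well. The limit to be studied is

$$\gamma\to0,\qquad A\to\infty,\qquad \ln A/\ln(1/\gamma)\to0. \tag{5}$$

Thus $\gamma$, $\eta$ and $\epsilon$ vanish faster than any power of $1/A$. Below, $C$ and $c$ are positive constants which may change from line to line. They do not depend on $\gamma$, and they depend on the block size $K$ only when a subscript says so.

We first integrate out the small spheres, as is done formally in Refs. [6,10]. For $8e\eta<1$, the logarithm of their partition function in a region $U$ is the absolutely convergent series $\sum_n(z_2^n/n!)\int_{U^n}\varphi_n$. The Ursell function $\varphi_n$ has sign $(-1)^{n-1}$. Its modulus is at most the number of spanning trees of the overlap graph, and equals one if that graph is a tree [17].

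Each large sphere excludes an open ball of radius $\sigma_{12}$. If the centers of a cluster of small spheres meet exactly $k$ such balls, the indicator that the cluster is allowed equals $1-k+(k-1)_+$. Up to wall terms, the first two summands produce $p(0,z_2)$ and $W$.

To treat the third, let $w_n(r)$ be the integral of $z_2^n|\varphi_n|/n!$ over the clusters that meet two given balls whose centers are $r\ge1$ apart. Such a cluster lies in a lens of volume at most $Cn^3\gamma^2$. There are $n^{n-2}$ trees, so

$$w_n(r)\le Cn^3(8e\eta)^n/\gamma,\qquad w_n(r)=0\quad\text{for } r\ge1+(n+\tilde\Delta)\gamma. \tag{6}$$

A large sphere has at most $Cn^3$ partners within this range, and $(k-1)_+\le\binom k2$. Hence all the terms with $n>\nu$ together contribute $O(\eta A)=o(1)$ per large sphere. For small $\gamma$, a cluster with $n\le\nu$ meets at most two balls, because no point is closer than $1/\sqrt3$ to three large centers. By Eq. (6), a cluster with $n\le\nu-2$ meets at most one. Therefore $\Pi$ is, up to $o(1)$, the pressure of unit hard spheres with chemical potential $\mu$ and pair Boltzmann factor $e^{w}$, where $w=w_\nu-w_{\nu-1}$ and $w_0=0$.

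The well can be computed explicitly. Write $\xi_n=n+\tilde\Delta-(r-1)/\gamma$. If $0\le\xi_n\le1$, the only $n$-clusters long enough to join the two balls are simple chains. Then $w_n/z_2^n$ is the convolution of two balls of radius $\sigma_{12}$ with $n-1$ balls of radius $\gamma$.

The section of a ball of radius $a$ at depth $h$ has area $\pi(2ah-h^2)$. Integration over parallel planes turns spatial convolutions into one-dimensional ones, and it is inverted on radial functions by $-(2\pi r)^{-1}d/dr$. Since $P_n$ is the convolution on the half-line of $\xi^2/2$ with $n-1$ copies of $\xi-\xi^2/2$, we obtain

$$w_n(r)=\frac{(12\eta)^n}{4\gamma}P_n(\xi_n)\,[1+O(\gamma)],\qquad 0\le\xi_n\le1. \tag{7}$$

For $n=1$ this holds up to $\xi_1=1+\tilde\Delta$. On these intervals the convolution formula shows that $P_n$ is increasing, convex and at least $c\xi^{2n}$.

The $O(\gamma)$ correction to $w_\nu$ may be discarded. In terms of $\ell=(r-\sigma)/\epsilon$, convexity and Taylor's formula then give, within the range of the interaction,

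$$J-\ell\le w\le J-\max(c\ell,\ \ell-C\ell^2/A),\qquad \ell\ge0. \tag{8}$$

The left inequality remains true beyond that range.

Negative $\ell$ is accessible only if $\sigma>1$. In that case $\nu\ge3$, and the repulsion $w_{\nu-1}$ sets in exactly at $r=\sigma$. Moving one ball by $\gamma\,d\xi$ affects only the clusters having a point in a region of volume $C\gamma^2d\xi$, so $|dw_\nu/d\xi_\nu|\le CA$. Combining this with Eq. (7) for $n=\nu-1$ gives

$$w\le J+C|\ell|-\Omega|\ell|^{2\nu-2}\quad(\ell<0),\qquad \Omega=c\,\eta^{-1}A^{3-2\nu}\to\infty. \tag{9}$$

In particular, after a further change of $o(1)$ we may assume that $w\le J$.

Let $g(\ell)=e^{w-J}$ for $1\le r<1+(\nu+\tilde\Delta)\gamma$, and $g=0$ otherwise. Let $\phi(\ell)=e^{-\ell}$ for $\ell\ge0$, and $\phi=0$ otherwise. Equations (8) and (9) give $g\le\min(1,Ce^{-c|\ell|})$. They also show that, for each fixed $\alpha>0$, eventually

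$$g(\ell')\le e^{3\alpha}\phi(\ell+2\alpha)+\alpha e^{-c|\ell|}\qquad\text{whenever }|\ell'-\ell|\le\alpha, \tag{10}$$

with $c$ independent of $\alpha$.

Next we define the vibrational free energy of the dense phase, using the linearization familiar near close packing [18]. A Barlow packing is any close-packed stacking of hexagonal layers of unit spheres. It has density $\sqrt2$, and its contacts are the edges of a face-to-face tiling by regular tetrahedra and octahedra. A *block* $B$ of side $K$ is the set of vertices $\mathbf y_i$ of the tiles that meet an open cube of side $K$. The stacking and the placement of the cube are arbitrary, and the origin is put at its center. A block has $\sqrt2K^3+O(K^2)$ sites and $6|B|-O(K^2)$ contacts $ij$. For displacements $\mathbf v=(\mathbf v_i)$, put

$$\ell_{ij}=(\mathbf y_i-\mathbf y_j)\cdot(\mathbf v_i-\mathbf v_j),\qquad \Phi_B=\prod_{ij}\phi(\ell_{ij}),$$

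$$Y_B=\int_{|\mathbf v_i|\le K^9}\Phi_B\,d\mathbf v,\qquad s_K=\sup_B\frac{\ln Y_B}{\sqrt2K^3}. \tag{11}$$

Restricting the integral to $|\mathbf v_i-\mathbf y_i|\le\frac12$ shows that $Y_B\ge e^{-CK^3}$.

Both kinds of tile are infinitesimally rigid. Hence on each tile $\mathbf v$ is within $C\max|\ell_{ij}|$ of an infinitesimal rigid motion. The motions of two tiles sharing a face differ by at most $CK\max|\ell_{ij}|$ throughout $B$, and any two tiles are joined by a chain of $O(K)$ such steps. It follows that

$$\max|\mathbf v_i|\le CK^2\max|\ell_{ij}|\quad\text{up to a rigid motion}. \tag{12}$$

The same argument applies to true bond lengths and finite rigid motions, provided each tile is close to its regular shape.

Call $R\subset B$ a *root* if it is non-collinear and has $O(K)$ sites. All Barlow packings are congruent to subsets of one lattice, so non-collinear triples span an area at least $c$. An infinitesimal rigid motion is therefore at most $CK^2$ times larger on $B$ than on $R$. In particular, $\max|\mathbf v_i|\le CK^4\max|\ell_{ij}|$ when $\mathbf v_R=0$.

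We claim that, for large $K$ and any root,

$$\sup_{\mathbf v_R}\int\Phi_B\,d\mathbf v_{B\setminus R}\le e^{CK^2}Y_B. \tag{13}$$

At fixed $\mathbf v_R$, the part of the support where $\sum\ell_{ij}\le k$ has volume at most $(CK^4k)^{3|B|}$. The region $\sum\ell_{ij}>K^4$ thus contributes at most $e^{-K^4/2}\le Y_B$. In the remaining region, after subtracting one fixed rigid motion, all $|\mathbf v_i|\le CK^8$. Replace $\mathbf v$ by $\mathbf v+\mathbf y/K$, and then let each root site move in a ball of radius $1/(2K)$. Every $\ell_{ij}$ increases by an amount between $0$ and $2/K$, so $\Phi_B$ loses at most a factor $e^{CK^2}$. The roots sweep a volume $(c/K^3)^{|R|}$, and the new configurations lie in the domain of $Y_B$. This proves Eq. (13).

Now let $K^2\le L\le K^4$. A block of side $L$ contains $(L/K)^3[1-O(1/K)]$ disjoint blocks of side $K$. Choose a three-site root in each, drop the contacts not internal to them, and apply Eq. (13). There remain $O(L^3/K)$ sites, each ranging over a volume $CL^{27}$. Hence $s_L\le s_K+C(\ln K)/K$. Iterating along $L,L^{1/2},L^{1/4},\dots$ extends this to all $L\ge K^2$, since the errors are summable. Consequently

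$$s=\lim_{K\to\infty}s_K \tag{14}$$

exists and is finite. It is a pure number, independent of $\tilde\Delta$.

We shall compare $\Pi$ with

$$\Pi_*=\max\{p_0(\mu),\ \sqrt2(\mu+t)\},\qquad t=6J+3\ln\epsilon+s, \tag{15}$$

assuming that $\mu\le M$ and $\mu+t\le M$ for an arbitrary fixed $M$.

The lower bound is short. Keeping only the configurations in which no pair is within the interaction range, and rescaling lengths by $1+O(\gamma)$, gives $\Pi\ge p_0(\mu)-o(1)$. For the other branch we may suppose $\mu+t\ge0$. Take a nearly optimal block of side $L=A^2$, and put spheres at $\mathbf r_i=\sigma\mathbf y_i+\epsilon\mathbf v_i$. For each contact,

$$0\le\frac{r_{ij}-\sigma}{\epsilon}-\ell_{ij}\le\epsilon|\mathbf v_i-\mathbf v_j|^2. \tag{16}$$

The right side is $o(1)$ when $|\mathbf v_i|\le L^9$, and the other pairs do not interact. By Eq. (8), the logarithm of the weight of this crystallite is at least

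$$|B|(\mu+6J+3\ln\epsilon)+\ln Y_B-CJL^2-o(L^3).$$

Fill space with independent copies at spacing $L+10$. Since $J/L\to0$, we conclude that $\Pi\ge\Pi_*-o(1)$.

The upper bound must rule out liquids, gels, finite clusters and every other crystal. When $t$ is bounded, a bond gains a factor $e^J$ of order $\epsilon^{-1/2}$. We must therefore show that, even in overconstrained or singular clusters, a bond costs on average a factor $\epsilon^{1/2}$ in volume, and that any departure from twelve-fold coordination costs more.

Three published facts about unit spheres will be used.

(a) At most twelve can touch a given one [19].

(b) At most nine of the contact directions lie in a closed hemisphere. The arrangement of nine is unique up to isometry, and contains a regular hexagon on the equator [20]. In particular, an open hemisphere holds at most eight.

(c) A nonempty packing in which every sphere touches twelve others is a Barlow packing [21].

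Let $\mathbf e_1,\dots,\mathbf e_D$ have lengths within $3\theta$ of $1$ and mutual distances at least $1-3\theta$. Given a direction $\mathbf u$, call $\mathbf e_a$ *low* if $\mathbf e_a\cdot\mathbf u<0$, and let $j$ be the number of low vectors. Set $\lambda=3$ if some three low vectors have a determinant of modulus at least $\sqrt\theta$. Otherwise set $\lambda=\min(j,5/2)$. We claim that, for small enough $\theta>0$, one has $D\le12$ and

$$\lambda=3\ \text{ for all }\mathbf u\quad(D=12),\qquad\quad \langle\lambda\rangle\ge\frac D4+\theta\quad(1\le D\le11), \tag{17}$$

where $\langle\cdot\rangle$ is the uniform average over $\mathbf u$.

By compactness and Fatou's lemma, it suffices to treat $\theta=0$, reading the determinant condition as linear independence and the last inequality as $\langle\lambda\rangle>D/4$. Fact (a) gives $D\le12$. Four low vectors cannot be coplanar, because they would span $180^\circ$ within an open half circle. Hence $\lambda\ge f(j)$, where $f=0,1,2,\frac52,3$ for $j=0,1,2,3,\ge4$.

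If $D=12$, then $j\ge3$ by (b). When $j=3$, the equatorial hexagon confines the low vectors to within $\arcsin(1/\sqrt3)<36^\circ$ of $-\mathbf u$. Three coplanar ones would span $120^\circ$, so they are independent and $\lambda=3$.

If $D\le11$, pairing $\mathbf u$ with $-\mathbf u$ gives $2\langle\lambda\rangle\ge\langle F\rangle$, where $F=f(j)+f(D-j)$. For $D\le6$, concavity gives $F\ge f(D)\ge D/2$. For $D\ge7$,

$$F=3,\ 4,\ 5,\ \tfrac{11}2,\ 6\qquad\text{when}\qquad\min(j,D-j)=0,\ 1,\ 2,\ 3,\ \ge4.$$

For $D=10$ or $11$, fact (b) gives $\min(j,D-j)\ge D-8$ almost surely, so again $F\ge D/2$. For $D=7,8,9$, the listed values satisfy $F\ge3+j(D-j)/8$. A random plane through the origin separates two of the vectors with probability at least $1/3$. Thus $\langle j(D-j)\rangle\ge D(D-1)/6$, and

$$\langle F\rangle\ge3+\frac{D(D-1)}{48}=\frac D2+\frac{(9-D)(16-D)}{48}\ge\frac D2.$$

In every case the pointwise bound on $F$ is strict at $j=\lfloor D/2\rfloor$. That value has positive probability, since $j$ changes by at most one at a time along a generic path from $\mathbf u$ to $-\mathbf u$. This proves Eq. (17). From now on $\theta$ is fixed and small.

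The exponent $\lambda$ measures volume. Suppose that a sphere and its neighbors lie within $\theta$ of reference positions whose differences are the $\mathbf e_a$. For any fixed positions of the low neighbors, and any $K\ge1$,

$$\int\prod_{a\ \rm low}g\Big(\frac{|\mathbf r-\mathbf r_a|-\sigma}{\epsilon}\Big)^{1/K}d\mathbf r\le CK^3\epsilon^{\lambda}. \tag{18}$$

To see this, keep at most three factors and confine each distance to an interval of length $\epsilon$. Summing over these intervals costs $CK$ per factor. One neighbor leaves a volume $C\epsilon$. Two neighbors fix the axial coordinate and the squared distance to their axis within $C\epsilon$, which leaves $C\epsilon^2$.

Three neighbors span a triangle of area at least $c$. They fix the projection of $\mathbf r$ on its plane, and the squared height above it, within $C\epsilon$. This leaves a volume $C\epsilon^{5/2}$. If the determinant condition holds, the height is bounded away from zero and the volume is at most $C\epsilon^3$.

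We can now bound the partition function. Use $e^w\le1+e^Jg$ and expand the product over pairs into graphs of *bonds*, each of weight $e^Jg$. Call a sphere *defective* if it has between one and eleven bonds. Divide the box into cubes of a large fixed side $K$. A cube is *fluid* if it contains no bonded sphere. It is *crystalline* if it contains a bonded sphere and no defective sphere lies within a distance $K'$ of it. The remaining cubes are *bad*.

We choose $K'$, depending on $K$, so that for small $\gamma$ every crystalline cube has the following structure. Its spheres all have twelve bonds, and lie within $\theta/2$ of distinct sites of a Barlow packing. Every site deeper than $1$ inside the cube is occupied, and the internal bonds are exactly the contacts. If no such $K'$ existed, a sequence of counterexamples with $K'\to\infty$ and $\gamma\to0$ would have a subsequence whose bonded spheres converge locally to a packing as in (c). That packing is a Barlow packing and has no room for an extra sphere, which is a contradiction.

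Each configuration can therefore be assigned a *template*. This records the types of the cubes, the bond graph, and a reference point $\mathbf y_i$ within $\theta$ of each bonded sphere. In bad cubes the reference points are taken in $\theta\mathbb Z^3$, and there are at most $C_K$ choices per cube. In crystalline cubes they are sites of a packing taken from a fixed list of $e^{CK}$ stackings and placements. Allowing for the sites and bonds near the surface, there are at most $e^{CK^2}$ choices per crystalline cube. Labeling the bonded spheres by their reference points cancels the factorial in the partition function.

Fix a template. The unbonded spheres lie in fluid or bad cubes. Retain only their hard cores with other unbonded spheres of the same cube. Each such cube then contributes at most $\exp[(K+1)^3p_0(\mu)]$, since copies of a cube separated by unit corridors do not interact.

Let $D_i$ be the number of bonds of the bonded sphere $i$, and let $n_d$ be the number of defective spheres. By Eq. (17), there is a single direction $\mathbf u$, giving distinct heights $\mathbf y_i\cdot\mathbf u$, for which

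$$\sum_i\lambda_i\ge\frac14\sum_iD_i+\theta n_d. \tag{19}$$

Order the bonded spheres by height. In each crystalline cube take the concentric block $B$ of side $K-6$. Let its root $R$ be the shortest non-collinear initial segment of $B$ in this order. Write $g=g^{1/K}g^{1-1/K}$ and use $g\le1$ to obtain

$$\prod_{\rm bonds}g\le\prod_BH_B\ {\prod_i}'\,G_i. \tag{20}$$

Here $H_B$ is the product of $g^{1-1/K}$ over the contacts of $B$, and $G_i$ is the integrand of Eq. (18). The prime omits the spheres belonging to some $B\setminus R$.

For fixed $K$ and small $\gamma$, uniformly in the root positions,

$$\int H_B\,d\mathbf r_{B\setminus R}\le\epsilon^{3|B\setminus R|}e^{CK^2}Y_B. \tag{21}$$

Indeed, all bond lengths on the support are $\sigma+O(\gamma)$. By the nonlinear form of Eq. (12), and because the root is fixed, one rigid motion brings the whole support to the form $\mathbf r_i=\sigma\mathbf y_i+\epsilon\mathbf v_i$ with $|\mathbf v_i|\le C_KA$. The error in Eq. (16) is then $o(1)$, so Eq. (10) applies to each contact.

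Raise Eq. (10) termwise to the power $1-1/K$ and expand the product. The leading term is $e^{C_K\alpha}\Phi_B\big((1-1/K)(\mathbf v+2\alpha\mathbf y)\big)$. Its integral is bounded by Eq. (13), with a Jacobian at most $e^{CK^2}$. The other terms integrate to at most $C_K\alpha^{1-1/K}$, because they decay exponentially in the $\ell_{ij}$, which determine $\mathbf v_{B\setminus R}$. Taking $\alpha$ small proves Eq. (21).

Divide each factor of Eq. (20) by its integral in Eq. (18) or (21). Each $G_i$ becomes a probability density for $\mathbf r_i$ given lower spheres. Each $H_B$ becomes a density for $B\setminus R$ given $R$. Since $R$ comes first in $B$, this density also factorizes into one-sphere densities conditioned on lower spheres. Integrating from the highest sphere downward, the product of all these densities has integral at most one.

All the spheres in the blocks have $\lambda_i=3$, so the total power of $\epsilon$ collected is $\sum_i\lambda_i$. Together with the fugacities and the factors $e^J$, and by Eq. (19), this power gives at most

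$$\epsilon^{\theta n_d}\prod_i\exp\Big[\mu+\frac{D_i}{12}(t-s)\Big]. \tag{22}$$

It remains to collect the factors cube by cube. Each exponent in Eq. (22) is at most $M+|s|$, and $n_d$ is at least $c_K$ times the number of bad cubes. A bad cube therefore contributes at most $C_K\epsilon^{c_K}$, which is less than one for small $\gamma$. A fluid cube contributes at most $\exp(K^3\Pi_*+CK^2)$.

A crystalline cube has $\sqrt2K^3+O(K^2)$ spheres, all with $D_i=12$, and only $O(K^2)$ of them carry the constant of Eq. (18). Including the sum over its templates, it contributes at most

$$\exp\big\{\sqrt2K^3[(\mu+t)_++s_{K-6}-s]+CK^2\ln K\big\}.$$

Summing over the three types of each cube yields

$$\Pi\le\Pi_*+\sqrt2\,|s_{K-6}-s|+C(\ln K)/K+o(1).$$

Letting $\gamma\to0$ and then $K\to\infty$, we arrive at the main result.

*For every real $\tilde\Delta$ and every $M$, in the limit (5), uniformly for $\mu\le M$ and $\mu+t\le M$,*

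$$\boxed{\ \Pi(\mu)=\max\big\{p_0(\mu),\ \sqrt2\,(\mu+t)\big\}+o(1).\ } \tag{23}$$

The phase diagram follows, because the slopes of convex functions converge wherever their limit is differentiable. Define

$$\eta_*=\frac1{12}\left[\frac{2\gamma\ln(1/\gamma)}{P_\nu(\xi_*)}\right]^{1/\nu}. \tag{24}$$

Every fixed positive multiple of $\eta_*$ satisfies Eq. (5), and

$$t=3\big[(\eta/\eta_*)^\nu-1\big]\ln(1/\gamma)-3\ln[AP_\nu'(\xi_*)]+s. \tag{25}$$

If $\eta/\eta_*$ stays below a constant smaller than one, then $\Pi\to p_0$, and the large spheres behave as a one-component system. For a fixed ratio this holds because $t\to-\infty$. It extends to all smaller $\eta$, since lowering $\eta$ lowers $\max(w,0)$ pointwise and so preserves the upper bound.

If $t$ tends to a finite value $t\ge3$, the two branches of Eq. (23) cross at a unique point $\mu_c$ of the interval $(-t,-5/2)$. This point lies inside the convergence domain $e^\mu<3/(4\pi e)$ of the Mayer series. A hard-sphere fluid of density $p_0'(\mu_c)$ then coexists with a phase of density $\sqrt2$, and the binodal is given by $p_0(\mu_c)=\sqrt2(\mu_c+t)$.

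If $\eta/\eta_*$ stays above a constant larger than one, within the range (5), then $t\to\infty$ and $\Pi=\sqrt2(\mu+t)_++o(1)$. The packing fraction $\eta_1$ of the large spheres jumps from $0$ to $\pi/\sqrt{18}$ at $\mu=-t$. The density of the small spheres is $z_2$ times their mean available volume fraction, so their packing fraction is $\eta_2=\eta[1-\eta_1+o(1)]$. The coexisting phases are therefore

$$(\eta_1,\ \eta_2/\eta)=(0,\ 1)\qquad\text{and}\qquad\Big(\frac{\pi}{\sqrt{18}},\ 1-\frac{\pi}{\sqrt{18}}\Big), \tag{26}$$

and the miscibility gap is complete.

No lower bound on $\tilde\Delta$ has been needed. For example,

$$\eta_*=\frac{\gamma\ln(1/\gamma)}{3(1+\tilde\Delta)^2}\quad(\tilde\Delta>-1),\qquad \eta_*=\Big[\frac{140}{123}\,\gamma\ln\frac1\gamma\Big]^{1/3}\quad(-2\le\tilde\Delta\le-1).$$

The first formula includes additive mixtures. In the second case $2\sigma_{12}\le\sigma_1$, so the exclusion balls never overlap and the Asakura–Oosawa attraction vanishes identically. The mixture demixes nonetheless, through the attraction carried by three-sphere chains in the cluster expansion. Chains of five take over at $\tilde\Delta=-3$, and so on.

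One may wonder whether $\Delta$ really has to vanish with $\gamma$. For dilute small spheres the scaling (2) is optimal up to a logarithm. Suppose that $\eta\le1/22$ and $-\tilde\Delta/\ln(1/\gamma)\to\infty$. The constant in Eq. (6) is uniform for $\tilde\Delta\le0$, so the whole induced interaction per large sphere is at most

$$C\gamma^{-1}\sum_{n>-\tilde\Delta}n^6(8e\eta)^n\to0.$$

Hence $\Pi\to p_0$. This applies to every fixed $\Delta\in(-1,0)$, although such mixtures eventually satisfy $\sigma_{12}^2>\sigma_1\sigma_2$. The latter is the second-virial criterion for demixing, whose expansion about $\gamma=1$ is the inequality of Ref. [11]. It thus does not carry over to this three-dimensional regime.

The competition with freezing is also settled in the limit (5). The empirical rule used in Ref. [10] places a fluid–fluid critical point where the attraction changes the effective second virial coefficient by an amount of order one. This requires $\epsilon e^J$ to be of order one, that is, $\eta\sim2^{1/\nu}\eta_*$. Any such point lies inside the gap (26) and is preempted, in agreement with the simulations of additive mixtures [6].

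Like the result of Ref. [11], Eq. (23) is a statement about a limit. At small positive $\gamma$ it shows that the density crosses the gap within an interval of chemical potential whose width tends to zero. It does not prove that the pressure is non-analytic at a fixed $\gamma$, nor does it decide the stability of the consolute point found for $d\to\infty$. The constant $s$ has not been evaluated, but it affects neither the threshold (24) nor the phases (26). Within the limit considered, demixing with negative non-additivity is an equilibrium property of three-dimensional hard spheres, and the phase that separates out is close packed.

---

[1] W. W. Wood and J. D. Jacobson, J. Chem. Phys. **27**, 1207 (1957); B. J. Alder and T. E. Wainwright, *ibid.* **27**, 1208 (1957).

[2] D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971).

[3] D. Frenkel and A. A. Louis, Phys. Rev. Lett. **68**, 3363 (1992).

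[4] J. L. Lebowitz and J. S. Rowlinson, J. Chem. Phys. **41**, 133 (1964).

[5] T. Biben and J.-P. Hansen, Phys. Rev. Lett. **66**, 2215 (1991).

[6] M. Dijkstra, R. van Roij, and R. Evans, Phys. Rev. Lett. **81**, 2268 (1998); Phys. Rev. E **59**, 5744 (1999).

[7] M. López de Haro, C. F. Tejero, and A. Santos, arXiv:1303.1158.

[8] S. Jansen and D. Tsagkarogiannis, arXiv:1903.01825; T. X. Nguyen, G. Scola, and D. Tsagkarogiannis, arXiv:2310.07411.

[9] A. A. Louis, R. Finken, and J.-P. Hansen, arXiv:cond-mat/9911384; P. Sillrén and J.-P. Hansen, Mol. Phys. **108**, 97 (2010).

[10] R. Roth, R. Evans, and A. A. Louis, Phys. Rev. E **64**, 051202 (2001).

[11] A. Santos and M. López de Haro, Phys. Rev. E **72**, 010501(R) (2005).

[12] S. Asakura and F. Oosawa, J. Chem. Phys. **22**, 1255 (1954).

[13] Y. Mao, M. E. Cates, and H. N. W. Lekkerkerker, Physica A **222**, 10 (1995).

[14] G. Stell, J. Stat. Phys. **63**, 1203 (1991).

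[15] P. Bolhuis, M. Hagen, and D. Frenkel, Phys. Rev. E **50**, 4880 (1994); C. Vega, J. Chem. Phys. **108**, 3074 (1998); R. P. Sear, arXiv:cond-mat/9811150; P. Charbonneau and D. Frenkel, arXiv:cond-mat/0703378.

[16] S. Jansen, J. Stat. Phys. **147**, 678 (2012).

[17] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967); D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chaps. 3 and 4.

[18] Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).

[19] K. Schütte and B. L. van der Waerden, Math. Ann. **125**, 325 (1953).

[20] G. Fejes Tóth, Period. Math. Hungar. **12**, 125 (1981); G. Kertész, "Nine points on the hemisphere," Colloq. Math. Soc. János Bolyai **63**, 189 (1994). Both results are recalled in O. R. Musin, arXiv:math/0511071, Sec. 1.

[21] T. C. Hales, "A proof of Fejes Tóth's conjecture on sphere packings with kissing number twelve," arXiv:1209.6043, Theorem 1 and the paragraph preceding it. That proof is computer assisted.
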